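\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,hyperref}
\setcitestyle{authoryear,open={(},close={)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OSP}{\mathrm{OSP}}
\newcommand{\BIC}{\mathrm{BIC}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\title{Obviously Strategy-Proof Task Allocation\\ Beyond Trading Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal reassigns tasks among agents who have private linear costs and may insist on a status quo. Valenzuela-Stookey (2026) determines when choice has value under two support assumptions, and characterizes obvious strategy-proofness (OSP) among one-shot trading mechanisms. I remove both restrictions. For arbitrary distributions and status quos, I give exact conditions under which OSP and Bayesian mechanisms improve on the status quo. I then characterize all extensive-form OSP mechanisms on open or compact convex type spaces. Finally, I show that OSP mechanisms asymptotically attain the Bayesian optimum. With bounded cost ratios the loss in an $N$-fold replica is $O(\sqrt N)$, and this order is sharp. Trading mechanisms can capture an arbitrarily small share of the same gains.
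\end{abstract}

A manager would like to steer each kind of case toward the employees who handle it best. She cannot pay them to accept the change, she does not know which cases they find burdensome, and any of them can refuse a caseload that is worse than the current one. Can she gain by letting them choose? What can she ask if the right answer must be obvious, and what does that requirement cost her?

\citet{VS}, henceforth VS, formulates this problem and proves two main results. The first assumes that preferences have a common bounded support and that every agent initially holds some of every task. It shows that an obviously strategy-proof (OSP) mechanism then improves on the status quo whenever a Bayesian incentive compatible (BIC) one does. The second concerns \emph{trading mechanisms}, in which agents choose once, simultaneously, among sets of bundles. On the domain of all positive cost vectors, the OSP trading mechanisms essentially offer ``polarized rays'' from the endowment. This paper extends both results, and then compares the sizes of the gains.

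Theorem \ref{thm:choice} drops the support assumptions. OSP mechanisms cannot improve on the status quo exactly when almost every preference profile admits shadow prices that support it. BIC mechanisms cannot improve on it exactly when a single price vector can be made to work with probability arbitrarily close to one. The two conditions differ in general, and the equivalence in VS fails if either support assumption is dropped. It is restored, with no support assumption, once every agent has a twin.

Theorem \ref{thm:osp} drops the restriction to trading mechanisms. An extensive-form mechanism is OSP if and only if, at every move, the agent is guaranteed a convex \emph{fallback menu}, the outcomes of her different answers are polarized around that menu, and she answers myopically. The polarized rays of VS arise when the menu is generated by one point.

Theorem \ref{thm:large} shows that the additional mechanisms close the gap to the Bayesian optimum. In replicas of any economy, OSP mechanisms that clear the market exactly and respect participation ex post achieve the same limiting gain per capita as the best BIC mechanisms. With bounded cost ratios the total loss is $O(\sqrt N)$, and in general no strategy-proof mechanism with ex post participation has a loss of smaller order. By contrast, with only three tasks, trading mechanisms can miss almost all of the gain at every market size (Proposition \ref{prop:gap}).

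\vspace{3mm}
\noindent\textit{Related literature}
\vspace{3mm}

The model, the polarization condition and the large-market relaxation are taken from VS, which builds on the two-task analysis of \citet{Baron}. The asymptotic result in VS compares trading mechanisms with one another, whereas the benchmark here is the best BIC mechanism. Trade in finitely many fixed proportions goes back to \citet{BJ}.

OSP is due to \citet{Li}. \citet{PT} characterize it on rich domains, and the idea of tracking what an agent is able to guarantee comes from their work. \citet{GL} study the computational problem, and \citet{FV} treat single-dimensional types. Theorem \ref{thm:osp} rests instead on the convexity of a multi-dimensional linear domain.

The closest antecedent of Theorem \ref{thm:large} is \citet{Hashimoto}, who approximates continuum mechanisms by serving agents one at a time. I borrow that idea. The difficulty here is that no task may be left over and nobody can be forced to take the remainder. \citet{CH} use a balancing agent to approximate Walrasian outcomes; see also \citet{Kovalenkov}. My balancing agents are volunteers, recruited as needed by OSP questions. \citet{EEV} obtain exact feasibility and efficiency in large assignment problems, with approximate incentives. Proposition \ref{prop:gap} adapts the menu-size arguments of \citet{BCKW} and \citet{HN}.

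Section \ref{sec:model} sets out the model. Sections \ref{sec:choice}, \ref{sec:osp} and \ref{sec:large} present the three theorems in turn, and Section \ref{sec:conclusion} lists what remains open. The large-market proofs are in the appendix.

\section{Model}\label{sec:model}

There are $I\ge2$ kinds of task, with integer supplies $n=(n^i)\gg0$, and $J\ge 2$ agents. An \emph{allocation} is a list of bundles $x_j\in\R^I_+$ with $\sum_jx_j=n$. Any such list is the mean of a lottery over integer assignments, and lotteries are evaluated by their means. The social cost is $\sum_j\pi_j\cdot x_j$, where the $\pi_j$ are known. Agent $j$ has a private type $c_j\in C_j\subset\R^I_{++}$ and minimizes her workload $c_j\cdot x_j$. Types are independent, and $c_j$ has an arbitrary Borel distribution $F_j$ on the Borel set $C_j$. The status quo $\sigma$ is an arbitrary allocation. Agent $j$ \emph{holds} task $i$ if $\sigma_j(i)>0$.

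A \emph{mechanism} $m$ maps profiles $\bc$ measurably to allocations. Its \emph{gain} is $\E\sum_j\pi_j\cdot(\sigma_j-m_j(\bc))$, and it \emph{improves on the status quo} if the gain is positive.\footnote{VS also requires an improving mechanism to be non-constant. This is automatic when $\beta_j=1$ for all $j$ and the $C_j$ share an interior point, because $\sigma$ is then the only constant mechanism satisfying (SQ).} Given slack parameters $\beta_j\ge1$, the interim and ex post participation constraints are
\begin{align}
c_j\cdot\E_{-j}[m_j(c_j,c_{-j})]&\le\beta_j\,c_j\cdot\sigma_j\quad\text{for all }j,\ c_j,\tag{SQ}\\
c_j\cdot m_j(\bc)&\le\beta_j\,c_j\cdot\sigma_j\quad\text{for all }j,\ \bc.\tag{EP}
\end{align}
A \emph{BIC mechanism} is one that satisfies (SQ) and makes truthful reporting a Bayesian equilibrium.

\subsection{Protocols}

A \emph{protocol} is a rooted tree in which each node $h$ carries a set of profiles $R(h)=\prod_jR_j(h)$, and the root carries all profiles. At a non-terminal node one agent $j$ says which cell $A^k$ of a partition of $R_j(h)$ contains her type. The partition has at least two cells and may have infinitely many. Every profile reaches a terminal node in finitely many steps, and that node specifies the allocation $m(\bc)$. This is the standard form for extensive-form OSP mechanisms \citep{Mackenzie}.

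\begin{definition}
A protocol is \emph{OSP} if, at each node $h$ with mover $j$, we have $c_j\cdot m_j(\bc)\le c_j\cdot m_j(\bc')$ for all $\bc,\bc'\in R(h)$ such that $c_j$ and $c_j'$ lie in different cells. An \emph{OSP mechanism} is an OSP protocol that satisfies (EP).
\end{definition}

An OSP protocol is strategy-proof, since profiles that differ only in $c_j$ either end at the same node or are separated by a move of $j$. Hence OSP mechanisms are BIC.

In a \emph{trading mechanism} the agents act once and simultaneously, and there is an endowment allocation $\eta$ such that each $j$ has an action guaranteeing $\eta_j$. It is OSP if the worst outcome of each type's action, over all actions of the others, is at least as good as the best outcome of any other action. With $\eta=\sigma$ this is a special OSP mechanism.

\vspace{3mm}
\noindent\textbf{Example.} A \emph{unanimous trade} proposes one allocation and asks each agent whether she weakly prefers it to the status quo. It is implemented if all say yes, and otherwise $\sigma$ stays. This is an OSP trading mechanism.

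\section{When does choice have value?}\label{sec:choice}

In this section $\beta_j=1$ for all $j$. Say that $\lambda\in\R^I$ \emph{supports the status quo at} $\bc$ if for each $j$ there is $\alpha_j\ge0$ such that
\[
\pi_j(i)+\alpha_jc_j(i)\le\lambda(i)\ \text{ if }\sigma_j(i)>0,\qquad
\pi_j(i)+\alpha_jc_j(i)\ge\lambda(i)\ \text{ if }\sigma_j(i)<n^i.
\]
Let $\Lambda(\bc)$ be the set of such prices. Two agents are \emph{twins} if they have the same $\pi_j$ and $F_j$ and hold the same kinds of task.

\begin{theorem}\label{thm:choice}
For any status quo and any type distributions:
\begin{enumerate}[i.]
\item Some OSP mechanism improves on the status quo if and only if $\Pr(\Lambda(\bc)\ne\varnothing)<1$. In that case a unanimous trade does so. Otherwise no mechanism satisfying (EP) does.
\item Some BIC mechanism improves on the status quo if and only if $\sup_\lambda\Pr(\lambda\in\Lambda(\bc))<1$. Otherwise no mechanism satisfying (SQ) does.
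\item If every agent has a twin, the conditions in i.\ and ii.\ are equivalent.
\end{enumerate}
\end{theorem}

To recover the result of VS, note that an agent with $0<\sigma_j(i)<n^i$ for all $i$ confines $\lambda$ to the ray $\pi_j+\R_+c_j$. Take two such agents with $\pi_j\neq\pi_{j'}$ whose supports share non-proportional points $c,c'$. Their rays cannot meet both when their types are $(c,c')$ and when they are $(c',c)$, since $\pi_j-\pi_{j'}$ has at most one representation as a combination of $c$ and $c'$. Disjoint non-parallel rays remain disjoint under small perturbations, so the condition in i.\ holds.

\vspace{3mm}
\noindent\textbf{Examples.} In each of the following two-task economies, types are uniformly distributed. A BIC mechanism improves on the status quo and no OSP mechanism does.
\begin{itemize}
\item \emph{Different supports.} Let $\sigma_1=\sigma_2=(1,1)$, $\pi_1=(1,0)$, $\pi_2=(0,1)$, $C_1=[1,2]\times[3,4]$ and $C_2=[3,4]\times[1,2]$. The two rays always meet, but a fixed $\lambda$ lies on both with probability zero.
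\item \emph{A status quo with zeros.} Three agents have $C_j=[1,2]^2$, bundles $(1,1),(1,0),(0,1)$ and social costs $(0,0),(1,2),(2,1)$. The price $\lambda=c_1$ always supports the status quo. A fixed $\lambda\ne0$ lies on agent 1's ray with probability zero, and $\lambda=0$ fails for agent 2.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:choice}}

The feasible directions of trade for $j$ form the cone
\[
X_j=\{v\in\R^I:\ v(i)\ge0\text{ if }\sigma_j(i)=0,\ \ v(i)\le0\text{ if }\sigma_j(i)=n^i\}.
\]
Type $c$ \emph{accepts} $v$ if $c\cdot v\le0$. Call $v\in X_j$ \emph{viable} for $j$ if it is accepted with positive $F_j$-probability. A list $z\in\prod_jX_j$ is \emph{balanced} if $\sum_jz_j=0$, and \emph{profitable} if in addition $\sum_j\pi_j\cdot z_j<0$. Farkas' lemma gives two facts.
\begin{itemize}
\item $\lambda\in\Lambda(\bc)$ if and only if $(\pi_j-\lambda)\cdot v\ge0$ for every $j$ and every $v\in X_j$ that $c_j$ accepts.
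\item $\Lambda(\bc)=\varnothing$ if and only if some profitable $z$ is accepted by all agents at $\bc$.
\end{itemize}

The \emph{elementary trades} of $j$ are the \emph{disposals} $-e_a$ and the \emph{swaps} $-e_a+re_b$, where $\sigma_j(a)>0$, $\sigma_j(b)<n^b$, $a\ne b$ and $r>0$. Type $c$ accepts such a swap when $r$ is at most her \emph{own rate} $c(a)/c(b)$.

\begin{lemma}\label{lem:elem}
If $c$ accepts $v\in X_j$, then $v$ is a non-negative combination of disposals and swaps at $c$'s own rates, and no disposals are needed if $c\cdot v=0$. Moreover, almost every $c$ is \emph{typical}: it lies in the support of $F_j$, and all swaps at its own rates are viable.
\end{lemma}
\begin{proof}
Match the workload added by the positive coordinates of $v$, unit for unit, with workload removed by the negative coordinates. What is unmatched is disposed of. For the second claim, a real random variable $Y$ almost surely avoids the set $\{y:\Pr(Y\ge y)=0\}$. Apply this to each ratio $c(a)/c(b)$.
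\end{proof}

\begin{proof}[Proof of part i]
If a mechanism satisfying (EP) has positive gain, then with positive probability its realized trade is profitable and accepted by all, so $\Lambda(\bc)=\varnothing$.

Conversely, suppose $\Lambda(\bc)=\varnothing$ with positive probability. Fix a profile $\bc$ of typical types and a profitable $z$ that they all accept. It is enough to find a profitable trade whose components are all viable, since a small multiple of it defines an improving unanimous trade.

\emph{Case 1: some balanced $z'$ is accepted by all at $\bc$, and strictly by some $j_0$.} For every other agent who holds a task, modify $z'$ by moving a small amount of that task from her to $j_0$. Now every agent with $\sigma_j\neq0$ accepts $z'$ strictly. For small $\varepsilon>0$ the trade $z+\varepsilon z'$ is profitable and is strictly accepted by these agents. It is viable for them because $c_j$ is in the support of $F_j$. Agents with $\sigma_j=0$ accept only the zero trade, so their components vanish.

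\emph{Case 2: there is no such $z'$.} Then $z$ is a combination of swaps at own rates. For each swap available to $j$, draw an arc $a\to b$ with label $j$ and rate $c_j(a)/c_j(b)$. The product of the rates around a cycle is at most one. Otherwise we could trade around the cycle and give the last agent less than she would accept, which is Case 1.

Let $q(a)\ge1$ be the largest product of rates along a path from $a$, counting the empty path. An arc $a\to b$ with rate $r$ satisfies $rq(b)\le q(a)$, so its swap $v$ has $q\cdot v\le0$. Call the arc \emph{tight} if equality holds. Since $z$ is balanced, it uses only tight arcs. A tight swap is a multiple of $e_b/q(b)-e_a/q(a)$, so $z$ is an ordinary circulation in these units. It therefore decomposes into cycles \citep[see][]{AMO}, one of which has negative social cost.

Take a negative-cost cycle of tight arcs with as few arcs as possible. Suppose that $j$ labels two of them, $a\to b$ and $a'\to b'$. Replace these by $j$'s arcs $a\to b'$ and $a'\to b$, discarding loops. The product of the two rates is unchanged, so the new arcs are tight. The cycle splits into two shorter ones with the same total cost, contradicting minimality. Hence each agent on the cycle makes a single swap at her own rate, and this swap is viable because her type is typical.
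\end{proof}

\begin{proof}[Proof of part ii]
Consider the following statement.
\begin{quote}
$(*)$ There are finitely many positive multiples $v_l$ of viable elementary trades, belonging to agents $j(l)$, with $\sum_lv_l=0$ and $\sum_l\pi_{j(l)}\cdot v_l<0$.
\end{quote}
Write $p_l>0$ for the probability that $j(l)$ accepts $v_l$.

\emph{An improvement satisfying (SQ) implies $(*)$.} The interim trade of $j$ lies in $X_j$ and is accepted by her type. By Lemma \ref{lem:elem} it lies almost surely in the convex cone generated by her viable elementary trades. In finite dimensions, a convex set that contains an integrable random vector almost surely also contains its mean. The mean trades are profitable, which gives $(*)$.

\emph{$(*)$ implies a BIC improvement.} Let $\xi_l=\one\{c_{j(l)}\cdot v_l\le0\}/p_l$, which has mean one. For each task $i$, choose flows $f_{ll'}\ge0$ from the indices with $v_l(i)<0$ to those with $v_{l'}(i)>0$, with marginals $-v_l(i)$ and $v_{l'}(i)$. Fix a small $t>0$ and proceed as follows.
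\begin{itemize}
\item If $j(l)\ne j(l')$, move $tf_{ll'}\xi_l\xi_{l'}$ units of $i$ from $j(l)$ to $j(l')$.
\item If $j(l)=j(l')=j$, then $0<\sigma_j(i)<n^i$, so some other agent holds $i$. Move the signed amount $tf_{ll'}(\xi_{l'}-\xi_l)$ from that agent to $j$. For that agent the amount has interim mean zero, as in \citet{AGV}.
\end{itemize}
The amounts are bounded and are taken only from holders, so the result is an allocation when $t$ is small. The interim trade of $j$ is $t\sum_{l:j(l)=j}\xi_lv_l$. Truthful reporting selects exactly the terms that she accepts, so the mechanism is BIC. Its gain is $-t\sum_l\pi_{j(l)}\cdot v_l>0$.

\emph{$(*)$ is equivalent to the price condition.} Under $(*)$, every $\lambda$ has $(\pi_{j(l)}-\lambda)\cdot v_l<0$ for some $l$. Hence $\Pr(\lambda\in\Lambda(\bc))\le1-\min_lp_l$.

Suppose instead that $(*)$ fails, and fix $\varepsilon\in(0,1)$. For each $(j,a,b)$ that admits a swap, take the swap whose rate is the $(1-\varepsilon)$-quantile of $c_j(a)/c_j(b)$. It is viable. Farkas' lemma gives $\lambda$ with $(\pi_j-\lambda)\cdot v\ge0$ for these finitely many swaps and for all disposals. Taking convex combinations extends the inequality to swaps at lower rates. By Lemma \ref{lem:elem}, $\lambda\in\Lambda(\bc)$ whenever no own rate exceeds its quantile. This has probability at least $1-JI^2\varepsilon$.
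\end{proof}

\begin{proof}[Proof of part iii]
OSP mechanisms are BIC, so it suffices to turn $(*)$ into a profitable trade with viable components. Group the agents into classes of twins. Nobody holds the entire supply of a task, so twins have the same viable trades. Call a class \emph{flexible} if $c(a)/c(b)$ is non-degenerate for two tasks $a,b$ that it holds, and \emph{rigid} otherwise. Call a trade \emph{sure} if it is accepted with probability one.

For each rigid class that holds something, fix one held task $a_0$. Its disposals and its viable swaps between held tasks are sure. Any other viable swap is a non-negative combination of a sure swap and a viable swap that gives up $a_0$. So we may assume that each trade of this class in $(*)$ is sure or gives up $a_0$.

Some extreme ray of the cone $\{y\ge0:\sum_ly_lv_l=0\}$ has negative social cost. Replace the family by the trades $y_lv_l$ in its support. If there are $s$ of them, they have rank $s-1$ and so involve at least $s-1$ tasks. Each trade gives up exactly one task, and by balance each task involved is given up by some trade. Hence no task is given up by three trades.

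A rigid class therefore has at most two trades that are not sure. Assign them to two different members, and add the sure trades to either member. For a flexible class with total trade $d$, choose $\kappa$ supported on two held tasks such that $c\cdot\kappa$ takes each strict sign with positive probability. Assign $d+t\kappa$ to one member and $-t\kappa$ to another. Both are viable for large $t$. All remaining agents receive the zero trade.
\end{proof}

\section{All obviously strategy-proof protocols}\label{sec:osp}

Here each $C_j$ is convex and either compact or open. This covers bounded boxes and $\R^I_{++}$. Consider a node $h$ at which $j$ chooses among cells $A^k$. The \emph{trading set} of answer $k$ is
\[
T^k=\{m_j(\bc):\bc\in R(h),\ c_j\in A^k\}.
\]
For a non-empty closed convex set $G\subset\R^I$, let $g(c)=\inf_{x\in G}c\cdot x$ be the workload of type $c$ when she chooses freely from $G$.

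\begin{definition}
The node $h$ is \emph{polarized around the fallback menu} $G$ if:
\begin{enumerate}
\item[(P1)] \emph{Guarantee.} $c_j\cdot m_j(\bc)\le g(c_j)$ for all $\bc\in R(h)$.
\item[(P2)] \emph{Polarization.} If $x\in T^k$ and $x'\in T^{k'}$ with $k\ne k'$, the segment $[x,x']$ meets $G$.
\item[(P3)] \emph{Myopia.} If $c\in C_j$ and $c\cdot x<g(c)$ for some $x\in T^k$, then $c\in A^k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:osp}
A protocol is OSP if and only if every non-terminal node is polarized around some fallback menu. At a node $h$ with mover $j$, one can take
\[
G(h)=\{x\in\R^I:\ c\cdot x\ge c\cdot m_j(c,c_{-j})\ \text{ for all }c\in C_j,\ c_{-j}\in R_{-j}(h)\}.
\]
\end{theorem}

The sets $G(h)$ of a given agent grow along each path, and under (EP) they contain $\beta_j\sigma_j$. The substance of the theorem is that one menu serves all types. An agent's worst-case workload is a supremum of concave functions and need not be concave. The next lemma shows that obvious dominance survives when it is replaced by its concave envelope.

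\begin{lemma}\label{lem:sandwich}
Let $C\subset\R^I_{++}$ be convex, and compact or open. Partition it into at least two cells, and write $c\sim c'$ for types in the same cell. Let $\Omega\neq\varnothing$, and let $x:C\times\Omega\to\R^I$ be bounded, with
\begin{equation}\label{eq:sep}
c\cdot x(c,\omega)\le c\cdot x(c',\omega')\quad\text{whenever }\omega=\omega'\text{ or }c\not\sim c'.
\end{equation}
Let $G=\{y:c\cdot y\ge c\cdot x(c,\omega)\text{ for all }c,\omega\}$. Then $G\ne\varnothing$, and $g(c)\le c\cdot x(c',\omega')$ whenever $c\not\sim c'$.
\end{lemma}

\begin{proof}
Extend the partition and $x$ to the convex cone $\hat C=\{tc:t>0,\ c\in C\}$ by letting each new point copy one proportional type in $C$. This preserves \eqref{eq:sep}. The functions
\[
u_\omega(c)=c\cdot x(c,\omega)=\min_{c'}c\cdot x(c',\omega)
\]
are concave, positively homogeneous and uniformly Lipschitz. Call a function $v$ on $\hat C$ \emph{safe} if $v(c)\le c\cdot x(c',\omega')$ whenever $c\not\sim c'$. Each $u_\omega$ is safe.

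\vspace{2mm}
\noindent\emph{Claim 1.} If $v$ is concave and safe, then the least concave majorant of $\max\{v,u_\omega\}$ is safe.

\vspace{2mm}
\noindent\emph{Proof of Claim 1.} Let $c=\alpha c_1+(1-\alpha)c_2$ with $0<\alpha<1$, and set $w=\alpha v(c_1)+(1-\alpha)u_\omega(c_2)$. Let $y=x(c',\omega')$, where $c'$ lies in a cell $B$ that does not contain $c$. We must show that $w\le c\cdot y$. If $d\not\sim c_1$, then $v(c_1)\le c_1\cdot x(d,\omega)$ by safety, and $u_\omega(c_2)\le c_2\cdot x(d,\omega)$ by \eqref{eq:sep}. Thus
\begin{equation}\label{eq:key}
w\le c\cdot x(d,\omega)\quad\text{for all }d\not\sim c_1.
\end{equation}
If $c_1\in B$, take $d=c$ to obtain $w\le u_\omega(c)\le c\cdot y$.

If $c_1\notin B$, then $v(c_1)\le c_1\cdot y$. Put $\phi(d)=u_\omega(d)-d\cdot y$, which is non-positive outside $B$. We are done if $\phi(c_2)\le0$. Otherwise fix $\varepsilon\in(0,\phi(c_2))$. Since $\phi(c)\le0$, there is $d$ strictly between $c$ and $c_2$ with $\phi(d)=\varepsilon$. Then $d\in B$, so $d\not\sim c_1$. The linear function $e\mapsto e\cdot(x(d,\omega)-y)$ equals $\varepsilon$ at $d$ and is at least $\phi(c_2)>\varepsilon$ at $c_2$. It is therefore below $\varepsilon$ at $c$. By \eqref{eq:key}, $w\le c\cdot y+\varepsilon$. Let $\varepsilon\to0$.\hfill$\square$

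\vspace{2mm}
By induction, the least concave majorant of any finitely many $u_\omega$ is safe. These majorants form a directed family. Their supremum $\hat g$ is thus concave and safe, and it is the least concave majorant of $\bar u=\sup_\omega u_\omega$. It is positively homogeneous, and it is finite because there are at least two cells.

\vspace{2mm}
\noindent\emph{Claim 2.} $G\neq\varnothing$ and $\hat g=g$ on $C$.

\vspace{2mm}
\noindent\emph{Proof of Claim 2.} The set $G$ consists of the linear majorants of $\bar u$, which are also those of $\hat g$. If $C$ is open, a supergradient of $\hat g$ at $c$ is a linear majorant that touches $\hat g$ at $c$. If $C$ is compact, then $\hat C\cup\{0\}$ is a closed subcone of $\R^I_+$. By Carath\'eodory's theorem,
\[
\hat g(c)=\sup\Big\{\sum_{l=1}^{I+1}\bar u(c_l):\ c_l\in\hat C\cup\{0\},\ \sum_lc_l=c\Big\}.
\]
Since $\bar u$ is continuous and $0\le c_l\le c$, the function $\hat g$ is upper semicontinuous on this closed cone. Being concave and positively homogeneous, it is the infimum of its linear majorants.
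\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osp}]
Assume (P1) and (P3). If $\bc\in R(h)$, $c_j\in A^k$ and $x'\in T^{k'}$ with $k'\ne k$, then $c_j\cdot m_j(\bc)\le g(c_j)\le c_j\cdot x'$. So the protocol is OSP.

Conversely, let the protocol be OSP and fix a node $h$ with mover $j$. Partition $C_j$ into the cells $A^k$ and, if it is non-empty, $C_j\setminus R_j(h)$. Put $\Omega=R_{-j}(h)$ and $x(c,\omega)=m_j(c,\omega)$. For $\omega=\omega'$, condition \eqref{eq:sep} is strategy-proofness. Two types in different cells are separated by a move of $j$ at $h$ or at an ancestor $h_0$ of $h$, and $\Omega\subset R_{-j}(h_0)$. So OSP gives the rest of \eqref{eq:sep}.

Lemma \ref{lem:sandwich} now yields (P3) for $G(h)$, and (P1) holds by the definition of $G(h)$. For (P2), take $x\in T^k$ and $x'\in T^{k'}$ with $k\neq k'$. The set
\[
\{(s,s'):\ s\le g(c)-c\cdot x\ \text{ and }\ s'\le g(c)-c\cdot x'\ \text{ for some }c\in C_j\}
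\]
is convex because $g$ is concave. By (P3) it misses $\R^2_{++}$. Separation gives $\theta\in[0,1]$ with $c\cdot(\theta x+(1-\theta)x')\ge g(c)$ for all $c\in C_j$. Hence $\theta x+(1-\theta)x'\in G(h)$.
\end{proof}

Rays reappear at an agent's last move, whatever came before it.

\begin{corollary}\label{cor:rays}
Let $C_j$ be open. In an OSP protocol, suppose that $A^k$ has non-empty interior and that $j$ never moves again after answering $k$ at $h$. Then either $T^k$ is a single bundle, or there are $\eta\in G(h)$ and $\kappa\ne0$ such that
\[
T^k\subset\eta+\R_+\kappa\qquad\text{and}\qquad\{c\in C_j:c\cdot\kappa<0\}\subset A^k\subset\{c\in C_j:c\cdot\kappa\le0\}.
\]
\end{corollary}
\begin{proof}
Every $x\in T^k$ is a possible outcome for every type in $A^k$. So $c\cdot x\le g(c)$ on $A^k$ and $c\cdot x\ge g(c)$ elsewhere. As $g$ is continuous, equality holds on the boundary of $A^k$ in $C_j$. This boundary contains some $c^0$, because $C_j$ is connected. Let $\eta\in G(h)$ be a supergradient of $g$ at $c^0$. For each $x\in T^k$, the function $c\mapsto c\cdot(x-\eta)$ is non-positive on $A^k$ and vanishes at $c^0$.

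Suppose that $T^k$ contains distinct points $x,x'$. Then the boundary lies in the hyperplane $(x-x')^\perp$. Each of the two open parts into which the hyperplane divides $C_j$ is contained in $A^k$ or disjoint from it, and at least one is contained in it. If both were, we would get $x=\eta=x'$. So exactly one is, say $\{c\in C_j:c\cdot\kappa<0\}$. A linear function that is non-positive on this set and vanishes at $c^0$ is a non-negative multiple of $\kappa$.
\end{proof}

Let $C_j^*=\{v:c\cdot v\ge0\text{ for all }c\in C_j\}$. In an OSP trading mechanism, one action guarantees $\eta_j$ and every action can lead to $\eta_j$. So $\eta_j+C_j^*$ is a fallback menu. For $C_j=\R^I_{++}$, condition (P2) then says that some convex combination of trades from two different trading sets is non-negative. This is the polarization condition of VS.

The same constraint binds the \emph{first} mover of any OSP mechanism when $\beta_j=1$ for all $j$ and the type space is common. Indeed, if all agents have type $c$, then (EP) and market clearing force $c\cdot m_j=c\cdot\sigma_j$. So her fallback menu $G(h)$ is $\sigma_j+C_j^*$. Richer menus become available only after other agents have revealed a willingness to trade. The next section exploits this.

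\section{Optimal mechanisms in large markets}\label{sec:large}

We return to arbitrary $C_j$, $F_j$, $\sigma$ and $\beta_j\ge1$. The $N$-replica has $N$ independent copies of each agent and supplies $Nn$. Let $\OSP_N$ and $\BIC_N$ be the suprema of the gains of OSP and BIC mechanisms in it.

\subsection{The relaxed program}

Let $V$ be the supremum of $-\sum_j\pi_j\cdot\E z_j(c_j)$ over integrable rules $z_j:C_j\to\R^I$ such that $\sum_j\E z_j(c_j)=0$ and, for all $j$ and all $c,c'\in C_j$,
\[
\sigma_j+z_j(c)\ge0,\qquad c\cdot z_j(c)\le c\cdot z_j(c'),\qquad c\cdot z_j(c)\le(\beta_j-1)\,c\cdot\sigma_j.
\]
The value is finite because $0\le\sigma_j+\E z_j\le n$. Averaging the interim trades of a BIC mechanism over copies gives feasible rules. Hence $\OSP_N\le\BIC_N\le NV$.

\begin{theorem}\label{thm:large}
\leavevmode
\begin{enumerate}[i.]
\item In every economy, $\lim_N\OSP_N/N=\lim_N\BIC_N/N=V$.
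\item If the ratios $c(a)/c(b)$ are bounded on each $C_j$, then $\OSP_N\ge NV-\Gamma\sqrt N$ for some constant $\Gamma$ and all $N$.
\item The order $\sqrt N$ cannot be improved. There is a two-task economy with $\beta_j=1$, common support $[1,2]^2$ and a full-support status quo in which, for some $\gamma>0$ and all large $N$, every strategy-proof mechanism satisfying (EP) gains at most $\BIC_N-\gamma\sqrt N$.
\end{enumerate}
Parts i.\ and ii.\ are achieved by protocols in which each agent moves at most once.
\end{theorem}
\begin{proof}
See Appendices \ref{app:upper} and \ref{app:lower}.
\end{proof}

Say that \emph{choice is optimal} in a class of mechanisms if some member gains more than every constant mechanism satisfying (SQ). VS treats this question only without slack and under support assumptions.

\begin{corollary}
In any economy, with any $(\beta_j)$, and for all sufficiently large $N$, choice is optimal among OSP mechanisms if and only if it is optimal among BIC mechanisms.
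\end{corollary}
\begin{proof}
By averaging, the best constant mechanism gains $NV_0$, where $V_0\le V$ does not depend on $N$. If $V_0=V$, neither class does better. If $V_0<V$, both do better for large $N$.
\end{proof}

\subsection{Customers and dealers}

In the mechanism behind Theorem \ref{thm:large}, most agents are \emph{customers}, who pick from the menus of the relaxed program and are certain to get what they pick. The resulting imbalance is absorbed by \emph{dealers}, who have agreed in advance to move along a ray. Say that $j$ is \emph{willing to deal} $v$ if $\sigma_j+v\ge0$ and either $c_j\cdot v\le0$ or $v=(\beta_j-1)\sigma_j$. The following bound needs no replica structure, so all $J$ agents may differ. Norms are Euclidean unless marked otherwise.

\begin{proposition}\label{prop:dealer}
Let $L\subset\R^I$ be a subspace, and suppose that the following hold.
\begin{enumerate}[(a)]
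\item Each $j$ has a measurable rule $z_j:C_j\to L$ with $\|z_j\|\le B$ that satisfies the three pointwise constraints of the relaxed program.
\item The cone generated by $v_1,\dots,v_Q$ contains $L$, and for each $k$ the expected number of agents willing to deal $v_k$ is at least $\rho J$, where $\rho>0$.
\end{enumerate}
Then there is an OSP mechanism, in which each agent moves at most once, whose gain is at least
\[
-\sum_j\pi_j\cdot\E z_j-\Gamma_0\Big(1+\max_j\|\E z_j\|\Big)\Big((1+B)\sqrt J+\Big\|\sum_j\E z_j\Big\|\Big).
\]
The constant $\Gamma_0$ depends only on $L$, the $v_k$, $\rho$ and $\max_j\|\pi_j\|$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:dealer}.
\end{proof}

\subsection{The cost of trading mechanisms}

No analogue of Theorem \ref{thm:large} holds for trading mechanisms, even up to a constant factor.

\begin{proposition}\label{prop:gap}
For every $\varepsilon>0$ there is an economy with three tasks, $\beta_j=1$, full-support distributions on $\R^3_{++}$, a full-support status quo and $V>0$, with the following property. For every $N$, every OSP trading mechanism that satisfies (SQ), whatever its endowment, gains at most $\varepsilon NV$.
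\end{proposition}
\begin{proof}
See Appendix \ref{app:gap}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The value of choice can be decided by shadow prices without any support assumption. Obvious strategy-proofness amounts to polarization around a fallback menu, and a designer who approaches agents in sequence can enlarge those menus enough to approach the Bayesian optimum.

Three questions are not settled here. I do not find the optimal OSP mechanism for a fixed small market. Theorem \ref{thm:choice} assumes no slack, so the case $\beta_j>1$ is covered only in large replicas. Finally, the lower bound in Theorem \ref{thm:large} uses distributions with atoms, and smooth densities may allow faster convergence.

\begin{thebibliography}{99}
\bibitem[Ahuja et al.(1993)]{AMO} Ahuja, R., T. Magnanti and J. Orlin (1993). \emph{Network Flows}. Prentice Hall.
\bibitem[Barber\`a and Jackson(1995)]{BJ} Barber\`a, S. and M. Jackson (1995). Strategy-proof exchange. \emph{Econometrica} 63, 51--87.
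\bibitem[Baron et al.(2025)]{Baron} Baron, E. J., R. Lombardo, J. Ryan, J. Suh and Q. Valenzuela-Stookey (2025). Mechanism reform for task allocation. Working paper.
\bibitem[Briest et al.(2015)]{BCKW} Briest, P., S. Chawla, R. Kleinberg and S. M. Weinberg (2015). Pricing lotteries. \emph{Journal of Economic Theory} 156, 144--174.
\bibitem[C\'ordoba and Hammond(1998)]{CH} C\'ordoba, J. and P. Hammond (1998). Asymptotically strategy-proof Walrasian exchange. \emph{Mathematical Social Sciences} 36, 185--212.
\bibitem[d'Aspremont and G\'erard-Varet(1979)]{AGV} d'Aspremont, C. and L.-A. G\'erard-Varet (1979). Incentives and incomplete information. \emph{Journal of Public Economics} 11, 25--45.
\bibitem[Echenique et al.(2026)]{EEV} Echenique, F., A. Erlanson and A. Vakarova (2026). Fairness and incentives in combinatorial assignment. arXiv:2611.31557.
\bibitem[Ferraioli and Ventre(2024)]{FV} Ferraioli, D. and C. Ventre (2024). An algorithmic theory of simplicity in mechanism design. arXiv:2403.08610.
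\bibitem[Golowich and Li(2021)]{GL} Golowich, L. and S. Li (2021). On the computational properties of obviously strategy-proof mechanisms. arXiv:2101.05149.
\bibitem[Hart and Nisan(2019)]{HN} Hart, S. and N. Nisan (2019). Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{Journal of Economic Theory} 183, 991--1029.
\bibitem[Hashimoto(2018)]{Hashimoto} Hashimoto, T. (2018). The generalized random priority mechanism with budgets. \emph{Journal of Economic Theory} 177, 708--733.
\bibitem[Kovalenkov(2002)]{Kovalenkov} Kovalenkov, A. (2002). Simple strategy-proof approximately Walrasian mechanisms. \emph{Journal of Economic Theory} 103, 475--487.
\bibitem[Li(2017)]{Li} Li, S. (2017). Obviously strategy-proof mechanisms. \emph{American Economic Review} 107, 3257--3287.
\bibitem[Mackenzie(2020)]{Mackenzie} Mackenzie, A. (2020). A revelation principle for obviously strategy-proof implementation. \emph{Games and Economic Behavior} 124, 512--533.
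\bibitem[Pycia and Troyan(2023)]{PT} Pycia, M. and P. Troyan (2023). A theory of simplicity in games and mechanism design. \emph{Econometrica} 91, 1495--1526.
\bibitem[Valenzuela-Stookey(2026)]{VS} Valenzuela-Stookey, Q. (2026). Obviously strategy-proof multi-dimensional allocation and the value of choice. arXiv:2601.20035.
\end{thebibliography}

\appendix
\section{Omitted proofs}

\subsection{Proof of Proposition \ref{prop:dealer}}\label{app:dealer}

Express each vector in a basis of $L$, and its negative, as a non-negative combination of the $v_k$. This gives a constant $H$ and continuous functions $y_k$ on $L$ with
\[
-s=\sum_ky_k(s)v_k,\qquad 0\le y_k(s)\le H\|s\|.
\]

\emph{The protocol.} Put the agents in a line and give each a label $k_j\in\{1,\dots,Q\}$. Keep track of the sum $s$ of the customers' trades and of the number $a_k$ of willing dealers with label $k$. All start at zero. Repeat the following until the line is empty.
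\begin{itemize}
\item If $\min_ka_k\ge H(\|s\|+B)$, the agent at the front leaves the line as a customer. She picks a trade from the range of her rule $z_j$ and receives it.
\item Otherwise the agent at the back leaves the line as a dealer, and says whether she is willing to deal $v_{k_j}$. She is not asked if the answer does not depend on her type.
\end{itemize}
At the end, each willing dealer with label $k$ receives the trade $(y_k(s)/a_k)v_k$. Unwilling dealers keep the status quo.

The inequality $\min_ka_k\ge H\|s\|$ holds throughout. So $y_k(s)\le a_k$, the dealers' bundles are non-negative, and the market clears at every profile. A customer's bundle depends only on her own answer. A dealer who is asked chooses between the zero trade and a trade in the segment $[0,v_{k_j}]$. Thus the protocol is OSP, and (EP) holds for every agent.

\emph{A maximal inequality.} Let $Y_j$ be independent random vectors with $\|Y_j\|\le b$. Let $U_j$ be independent uniform variables on $[0,1]$, independent of the $Y_j$. With independent random signs $\epsilon_j$, symmetrization gives the first inequality in
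\begin{equation}\label{eq:max}
\E\sup_t\Big\|\sum_j\big(\one\{U_j\le t\}Y_j-t\,\E Y_j\big)\Big\|\le2\,\E\sup_t\Big\|\sum_j\epsilon_j\one\{U_j\le t\}Y_j\Big\|\le4b\sqrt J.
\end{equation}
The second is Doob's $L^2$ inequality, applied conditionally on all the $U_j$ and $Y_j$.

\emph{The number of dealers.} Order the line by increasing $U_j$, and draw the labels independently and uniformly. The customers form an initial segment of the line, so at all times
\[
\|s\|\le S:=\sup_t\Big\|\sum_j\one\{U_j\le t\}z_j(c_j)\Big\|.
\]
By \eqref{eq:max}, $\E S\le\|\sum_j\E z_j\|+4B\sqrt J$.

Let $w_{jk}$ indicate that $j$ has label $k$ and is willing to deal $v_k$. Put
\[
\Delta_k=\sup_t\sum_j\one\{U_j\ge t\}(\rho/Q-w_{jk}).
\]
By (b), $\sum_j\E(\rho/Q-w_{jk})\le0$. So \eqref{eq:max}, with time reversed, gives $\E\Delta_k\le4\sqrt J$. The last $r$ agents in the line include at least $\rho r/Q-\Delta_k$ willing agents with label $k$.

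Let $\nu$ be the total number of dealers. Just before the last one is called, some $a_k$ is below $H(S+B)$. Hence $\rho(\nu-1)/Q\le H(S+B)+\sum_k\Delta_k$, and
\[
\E\nu\le1+\frac Q\rho\Big(H\Big\|\sum_j\E z_j\Big\|+5HB\sqrt J+4Q\sqrt J\Big).
\]

\emph{The gain.} An agent's role is fixed before she moves, so it is independent of her type. The gain therefore falls short of $-\sum_j\pi_j\cdot\E z_j$ by at most
\[
\max_j\|\pi_j\|\,\Big(\max_j\|\E z_j\|+\max_k\|v_k\|\Big)\,\E\nu.
\]
This proves the bound on average over orders and labels. Some fixed order and labeling does at least as well.\qed

\subsection{Proof of Theorem \ref{thm:large}, parts i and ii}\label{app:upper}

Take $N\ge2$; the case $N=1$ is absorbed into $\Gamma$. No agent then holds the entire supply of a task, and we define $X_j$ and the elementary trades accordingly. Let $D$ be the convex cone generated by the viable elementary trades of all agents and by the vectors $(\beta_j-1)\sigma_j$. Let $L=D\cap(-D)$. Disposals are viable, so $(\beta_j-1)\sigma_j\in L$.

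Finitely many of the generators span a cone containing $L$. Call them $v_1,\dots,v_Q$, after scaling each elementary one so that it leaves its owner with a non-negative bundle. For each $k$, all copies of some agent are willing to deal $v_k$ with a fixed positive probability. So condition (b) of Proposition \ref{prop:dealer} holds in every replica, with $\rho$ independent of $N$.

\emph{Feasible rules take values in $L$.} Let $(z_j)$ be feasible in the relaxed program. The vector $z_j(c)-(\beta_j-1)\sigma_j$ lies in $X_j$ and is accepted by $c$. By Lemma \ref{lem:elem}, $z_j(c)\in D$ almost surely. Let $Z=z_j(c_j)$ with $j$ drawn uniformly, so that $\E Z=0$. Let $W$ be the smallest subspace that contains $Z$ almost surely. If $D\cap W\ne W$, then some non-zero linear functional on $W$ is non-negative on $D\cap W$. Its value at $Z$ is non-negative with mean zero, hence zero almost surely. This contradicts the minimality of $W$. Thus $W\subset D$, and so $W\subset L$.

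\emph{Truncation.} Fix $B\ge\max_j\|(\beta_j-1)\sigma_j\|$. Let $M_j$ be the closure of
\[
\{z_j(c):\ z_j(c)\in L,\ \|z_j(c)\|\le B\}\cup\{(\beta_j-1)\sigma_j\}.
\]
Put $z_j^B(c)=z_j(c)$ if $z_j(c)\in M_j$. Otherwise let $z_j^B(c)$ be the lexicographically first minimizer of $c\cdot v$ over $v\in M_j$. In both cases $z_j^B(c)$ is optimal for $c$ in $M_j$, so these rules satisfy condition (a). Also
\[
\E\|z_j^B-z_j\|\le2\,\E\big[\|z_j\|\one\{\|z_j\|>B\}\big]\to0\quad\text{as }B\to\infty.
\]
Applying Proposition \ref{prop:dealer} to the $NJ$ agents of the replica gives
\[
\frac{\OSP_N}N\ge-\sum_j\pi_j\cdot\E z_j^B-\Gamma_0\Big(1+\max_j\|\E z^B_j\|\Big)\Big((1+B)\sqrt{J/N}+\Big\|\sum_j\E z_j^B\Big\|\Big).
\]
Let $N\to\infty$, then let $B\to\infty$, and take the supremum over feasible rules. This proves i.

If all ratios are at most $r$, the participation constraint gives $\|\sigma_j+z_j(c)\|_1\le r\beta_j\|\sigma_j\|_1$. One value of $B$ then bounds all feasible rules. For that value, $z_j^B=z_j$ almost surely and $\sum_j\E z_j^B=0$. The last display gives ii.\qed

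\subsection{Proof of Theorem \ref{thm:large}, part iii}\label{app:lower}

There are two agents, whose copies form groups 1 and 2. Each type equals $(1,2)$ or $(2,1)$ with probability $(1-\varepsilon)/2$ each, and is otherwise uniform on $[1,2]^2$. Here $\varepsilon>0$ is a small rational number. Let
\[
\sigma_1=(1-\varepsilon)(1,1),\qquad\sigma_2=(2,2),\qquad\pi_1=(1,1),\qquad\pi_2=(0,0).
\]
Thus $n=(\mu,\mu)$ with $\mu=3-\varepsilon$. Multiplying all quantities by a constant makes the supplies integers. If $Y$ is the total bundle of group 1, the gain is $2(1-\varepsilon)N-\E\|Y\|_1$.

Let $x^*(1,2)=(6,0)$, $x^*(2,1)=(0,6)$, and $x^*(c)=(2,2)$ for all other types. This rule is incentive compatible, leaves every type indifferent to $\sigma_2$, and has mean $n$.

\emph{A BIC mechanism.} Fix a task, and let $\chi_j\in\{0,2,6\}$ be the amount that $x^*$ gives to member $j$ of group 2. For $\chi\in\{2,6\}$, Jensen's inequality and $\mu\ge2$ give
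\[
\psi(\chi):=\E\frac{N\mu}{\chi+\sum_{l\ne j}\chi_l}\ge\frac{N\mu}{6+(N-1)\mu}\ge\frac N{N+2}.
\]
Give $j$ nothing if $\chi_j=0$. Otherwise give her the amount
\[
\frac{N}{(N+2)\psi(\chi_j)}\cdot\frac{N\mu\,\chi_j}{\sum_l\chi_l}.
\]
These amounts sum to at most $N\mu$. Divide the remainder equally within group 1. The interim bundles are $\frac N{N+2}x^*(c_j)$ in group 2 and $\frac2{N+2}n$ in group 1. For large $N$ the mechanism is BIC, so $\BIC_N\ge2(1-\varepsilon)N-12$.

\emph{A stability estimate.} Let $x:[1,2]^2\to\R^2_+$ be any incentive compatible rule with $c\cdot x(c)\le c\cdot\sigma_2$ for all $c$. I claim that, for $\varepsilon$ small enough and independent of $x$,
\begin{equation}\label{eq:stable}
\E\|x^*-x\|_1\le8\,\E\big[\|x^*\|_1-\|x\|_1\big].
\end{equation}
Write $x(1,2)=(p,q)$, where $p+2q=6-\delta$ and $\delta\ge0$. Then $\ell_1:=6-p-q=\delta+q\ge\delta$, and $\|x(1,2)-(6,0)\|_1=\delta+3q\le3\ell_1$. Define $\ell_2$ symmetrically for type $(2,1)$, and put $\ell=\ell_1+\ell_2$.

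Every other type has the form $c=a(1,2)+b(2,1)$ with $a,b>0$. Let $z=x(c)-\sigma_2$, $\xi=(1,2)\cdot z$ and $\zeta=(2,1)\cdot z$. The incentive constraints of the two atoms give $\xi,\zeta\ge-\ell$. Participation gives $a\xi+b\zeta\le0$. Therefore
\[
\|z\|_1\le|\xi|+|\zeta|\le(2+a/b+b/a)\,\ell.
\]
The factor $2+a/b+b/a$ has a finite mean $\bar K$ under the uniform distribution, since $3a$ is at least the distance from $c$ to $(2,1)$ and $3b$ is at least the distance to $(1,2)$. Choose $\varepsilon$ with $(1-\varepsilon)/2-\varepsilon\bar K\ge1/4$. Then the expectation on the right of \eqref{eq:stable} is at least $\ell/4$, and the left side is at most $(3/2+\varepsilon\bar K)\ell\le2\ell$. This proves \eqref{eq:stable}.

\emph{The lower bound.} Let $m$ be strategy-proof and satisfy (EP), and put $\Delta=\E\|Y\|_1$. With sums taken over group 2, market clearing gives
\[
\sum_j\E\big[\|x^*(c_j)\|_1-\|m_j\|_1\big]=\Delta,\qquad
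\sum_jx^*(c_j)-Nn=\sum_j\big(x^*(c_j)-m_j\big)-Y.
\]
Apply \eqref{eq:stable} to $m_j(\cdot,c_{-j})$ for each $j$ and $c_{-j}$. It follows that $\E\|\sum_jx^*(c_j)-Nn\|_1\le9\Delta$. By the central limit theorem, the left side is at least a positive constant times $\sqrt N$ for large $N$. The gain of $m$ is at most $\BIC_N+12-\Delta$, which proves the claim.\qed

\subsection{Proof of Proposition \ref{prop:gap}}\label{app:gap}

Fix $\tau>1$. There are two agents, with $\pi_1=0$, $\pi_2=e_3$ and $\sigma_1=(1,1/\tau,1/\tau)$. The gain is thus the expected amount of task 3 moved to group 1. Under $F_2$ the coordinates are independent standard lognormals. The distribution $F_1$ is an equal mixture of $F_2$ and the law of $(1,t,1/t)$, where $t=\min\{\tau,1/U\}$ and $U$ is uniform on $(0,1)$. Note that $\Pr(t\ge a)\le1/a$ and $\E t=1+\log\tau$.

\emph{The value $V$ is large.} Let agent 1 choose among $\sigma_1$ and the bundles $(0,1/(2s),s/2)$ for $s\in[1,\tau]$. The latter cost type $(1,t,1/t)$ the amount $(t/s+s/t)/2$, while $\sigma_1$ costs her more than 1. So she chooses $s=t$. The mean trade $d$ therefore has $d(3)\ge\frac14\log\tau-1$.

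Let $\kappa=e_1-e_2$. For large $r$, agent 2 accepts $v_1=-d+r\kappa$ and $v_2=-r\kappa$ with positive probabilities $p_1$ and $p_2$. The rule $z_2(c)=\sum_k\one\{c\cdot v_k\le0\}v_k/p_k$ is bounded and incentive compatible, satisfies participation, and has mean $-d$. Choose $\sigma_2\gg0$ large enough that $\sigma_2+z_2\ge0$, and so that the supplies are integers. Then $V\ge\frac14\log\tau-1$.

\emph{Trading mechanisms gain little.} An agent in an OSP trading mechanism has at most four interim bundles. This is essentially Corollary 2 of VS, and the argument is short. Every action can lead to $\eta_j$. If two actions could each lead to less than $\eta_j(i)$ of task $i$, then a type with very large $c(i)$ would have no obviously dominant action. So all but at most three actions lead only to bundles $x\ge\eta_j$. Such an action can be obviously dominant only if it always leads to $\eta_j$.

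Now let $v$ be an interim trade of a member of group 1. By (SQ), every type who takes it accepts it. Since $v\ge-\sigma_1$, acceptance implies
\[
v(3)\le\frac{c(1)+c(2)/\tau}{c(3)}.
\]
The right side is at most $2t$ for type $(1,t,1/t)$, and its mean under $F_2$ is at most $2e$. By the tail bound for $t$ and Markov's inequality, $v(3)$ times the probability of taking $v$ is at most $1+e$. The total gain is thus at most $4(1+e)N<15N$. It remains to choose $\tau$ with $\frac14\log\tau-1\ge15/\varepsilon$.\qed

\end{document}
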